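\documentclass[onecolumn,pra,aps]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\up}{|\!\uparrow\rangle}
\newcommand{\down}{|\!\downarrow\rangle}
\newcommand{\rec}{\mathbf{s}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}[1]{\big\langle #1\big\rangle_{\varphi}}
\newcommand{\avp}[1]{\big\langle #1\big\rangle_{+}}

\begin{document}

\title{Sub-Poissonian Phonon Maser Triggered by Spin Post-selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pre- and post-selected spins coupled longitudinally to a mechanical oscillator are known to produce a nearly Poissonian vibration when their kicks share a common phase. We show that the Poisson limit can be passed by an arbitrary factor, with random injection and without discarding any run, if each readout decides what the next few spins do. Pairs of spins sharing one bit already give a free-running maser with a sharp threshold. When a run of successful post-selections is used as a trigger, bursts of at most $2m+2$ spins give a Fano factor below $2^{6-m}$, with a linewidth inversely proportional to the phonon number. This holds in the limit of many phonons, at any bath temperature, once $m$ is large enough. In the same limit, no choice of spin states, interaction times or adaptive rules makes the Fano factor fall faster than exponentially with the burst length. Thus $\Theta(\log 1/F)$ spins per burst are necessary and sufficient for a Fano factor $F$.
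\end{abstract}

\maketitle

\section{Introduction}

Phonon lasers have been built with trapped ions \cite{Vahala,Behrle}, optical microcavities \cite{Grudinin} and levitated particles under feedback \cite{Pettit,Zheng}. A further goal is a self-sustained vibration whose phonon number fluctuates less than in a coherent state, so that the Fano factor $F=\mathrm{Var}(\hat n)/\langle\hat n\rangle$ is below one. The micromaser achieves this for photons through resonant exchange with atoms \cite{Filip}. For phonons there are proposals based on the optomechanical nonlinearity \cite{Nation,Lorch} and on a squeezed reservoir \cite{Mol22}.

The natural coupling of a spin to a mechanical mode is longitudinal, and it only displaces the oscillator. Spin-based phonon lasers therefore usually convert it into an exchange interaction, by microwave dressing \cite{Hatifi} or by a modulated coupling to a second spin \cite{Mol26a,Mol26b}. Eremeev and Orszag \cite{EO} took a different route, related to the heralded control of Ref.~\cite{Rao}. Their spins are undriven while they interact, and are only prepared beforehand and measured afterwards. Their analytical steady state is a displaced thermal state with $\bar n_0+16\lambda^2r^2/\kappa^2$ phonons, where $\bar n_0$ is the bath occupation, $\lambda$ the coupling, $r$ the injection rate and $\kappa$ the damping rate. This is the closest earlier work, and it leaves three limitations. The state is classical, with $F\to1+2\bar n_0$ at large amplitude. Its phase is imposed by the injection. Finally, heralding succeeds with a probability that falls exponentially with the number of spins.

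Here we remove these limitations while keeping the same interaction. The spins arrive in short bursts at random times, and within a burst the readouts are fed forward. A run of successful post-selections announces that the oscillator is at a turning point. The next spin then measures the amplitude while disturbing almost only the phase, and a last spin corrects the amplitude. A failed post-selection simply ends the burst, and its back-action is fully included.

Several ingredients are known. A qubit measurement followed by an outcome-dependent displacement is used to stabilize grid states \cite{Camp}. Couplings that double from step to step come from phase estimation \cite{Kitaev,Terhal}. Stroboscopic back-action evasion \cite{Brag}, squeezing by feedback \cite{WM} and adaptive quadrature measurements \cite{Wis95} are established ideas, and feedback has stabilized photon number states using a dispersive coupling \cite{Sayrin}. What is new, as far as we know, is an unconditional and phase-symmetric maser with arbitrarily small $F$ made from undriven longitudinal spins, together with the optimal scaling of the burst length.

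\section{METHODS}

\subsection{Model of a phonon maser with feed-forward}

As in Ref.~\cite{EO}, with $\hbar=1$ and the mechanical frequency as the unit,
\begin{equation}
\hat H=\hat b^\dagger\hat b-\lambda\hat\sigma_z(\hat b^\dagger+\hat b).
\end{equation}
Let $N$ be the scale of the phonon number, and put $\hat y=\hat b/\sqrt N=\hat x+i\hat p$. In the rotating frame, a spin that interacts from $t$ to $t+\tau$ applies, up to a global phase,
\begin{equation}
\hat U=e^{i\hat\sigma_z\hat u/2},\qquad \hat u=\tfrac12(w\hat y^\dagger+w^*\hat y),\qquad w=8\lambda\sqrt N\sin(\tau/2)\,e^{i(t+\tau/2)} .
\end{equation}
Any complex $w$ with $|w|\le8\lambda\sqrt N$ can be selected by timing. Preparing and reading the spin gives a Kraus operator of the form
\begin{equation}
f(\hat u)=\alpha e^{i\hat u/2}+\beta e^{-i\hat u/2}. \label{eq:f}
\end{equation}

A \emph{burst} is a sequence of at most $L$ spins with bounded couplings $w$. The preparation, coupling and readout basis of each spin may depend on earlier readouts in the same burst and on classical random numbers. Nothing is remembered between bursts. A record $\rec$ of readouts has a Kraus operator $\hat K_\rec$, the ordered product of its factors (\ref{eq:f}). The symbol $\sum_\rec$ includes the average over the random numbers.

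Our constructions use two kinds of spin. A \emph{probe} is prepared in $(\up+\down)/\sqrt2$ and read in an equatorial basis. Its Kraus operators are $\cos[(\hat u-\chi)/2]$ and $i\sin[(\hat u-\chi)/2]$, with $\chi$ set by the basis. A \emph{kick} is prepared in $\up$ or $\down$ and applies $e^{-id\hat p/2}$, which displaces $\hat b$ by the real amount $d/(4\sqrt N)$.

\subsection{Maser Master Equation}

Bursts start at Poisson times with rate $r=P\kappa N$, where $P$ is a dimensionless pump. We make the usual micromaser assumptions that bursts do not overlap and that damping is negligible during a burst. The random starting time rotates the whole burst by a uniform angle $\theta$. Hence
\begin{equation}
\dot{\hat\rho}=r(\mathcal M-1)\hat\rho+\kappa(\bar n_0+1)\mathcal D[\hat b]\hat\rho+\kappa\bar n_0\mathcal D[\hat b^\dagger]\hat\rho,\qquad
\mathcal M\hat\rho=\sum_\rec\int_0^{2\pi}\frac{d\theta}{2\pi}\,\hat K_{\rec,\theta}\,\hat\rho\,\hat K_{\rec,\theta}^\dagger , \label{eq:ME}
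\end{equation}
where $\hat K_{\rec,\theta}=e^{i\theta\hat n}\hat K_\rec e^{-i\theta\hat n}$ and $\mathcal D[\hat o]\hat\rho=\hat o\hat\rho\hat o^\dagger-\frac12\{\hat o^\dagger\hat o,\hat\rho\}$. All records are summed, so no run is discarded.

We solve Eq.~(\ref{eq:ME}) for $N\to\infty$, keeping $P$, $\bar n_0$ and the burst (including its values of $w$) fixed. Let $k_\rec(y)$ be the function obtained from $\hat K_\rec$ by replacing $\hat y$ with $y=x+ip=Re^{i\varphi}$. Write $\nu=R^2$, and let $\av{\cdot}$ be the average over $\varphi$. The gain, the number noise and the phase noise are
\begin{equation}
G(\nu)=\sum_\rec\av{k_\rec^*\,i\partial_\varphi k_\rec},\qquad
S(\nu)=\sum_\rec\av{|\partial_\varphi k_\rec|^2},\qquad
\Phi(\nu)=\sum_\rec\av{|\partial_\nu k_\rec|^2}. \label{eq:GSP}
\end{equation}
The net gain is $A(\nu)=PG(\nu)-\nu$. We call the maser \emph{monostable} if
\begin{equation}
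A'(0)>0,\qquad A\text{ has exactly one positive zero }\nu_*,\qquad \Gamma\equiv-A'(\nu_*)>0 . \label{eq:mono}
\end{equation}

One identity will be used repeatedly. Suppose $\varrho_\rec=\prod_j\varrho_j$ has real factors whose squares add to one over the outcomes of each spin. Then for any derivative $\partial$,
\begin{equation}
\sum_\rec(\partial\varrho_\rec)^2=\sum_\rec\sum_j(\partial\varrho_j)^2\prod_{i\ne j}\varrho_i^2 . \label{eq:chain}
\end{equation}
The cross terms vanish when the latest outcomes are summed first, because $\sum\varrho_j\partial\varrho_j=0$. For probes followed by a kick we have $k_\rec=\varrho_\rec e^{-id_\rec p/2}$ up to a constant phase. Equations (\ref{eq:GSP}) and (\ref{eq:chain}) then give
\begin{equation}
G=\tfrac12\av{x\,\E d},\qquad
S=\tfrac14\av{x^2\E d^2+\E\textstyle\sum_j(\partial_\varphi u_j)^2},\qquad
\Phi=\frac{1}{16\nu^2}\av{p^2\E d^2+\E\textstyle\sum_ju_j^2}. \label{eq:pk}
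\end{equation}
Here $\E$ averages over records with probabilities $\varrho_\rec^2$, the sums run over the probes actually used, and $u_j=\mathrm{Re}(w_j^*y)$.

\section{RESULTS}

We first give formulas for a general monostable maser, and then apply them to particular bursts.

\textit{Average phonon number and second order coherence.} Appendix A shows that the stationary phonon distribution is unique and has
\begin{equation}
\bar n_{SS}=N\nu_*+O(1),\qquad \mathrm{Var}(\hat n)=F\,\bar n_{SS}+O(\sqrt N),\qquad
F=\frac{PS(\nu_*)/\nu_*+2\bar n_0+1}{2\Gamma}. \label{eq:F}
\end{equation}
From now on $F$ denotes this limiting Fano factor. To leading order $g^{(2)}(0)-1=(F-1)/\bar n_{SS}$.

\textit{Linewidth.} Suppose also that each $\hat K_\rec$ is, up to a phase, a real matrix in the Fock basis. This holds for both constructions below, because $\hat x$ and $i\hat p$ are real. Appendix B shows that, uniformly for $\kappa t/N$ in any bounded interval,
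\begin{equation}
\frac{\langle\hat b^\dagger(t)\hat b(0)\rangle}{\bar n_{SS}}-e^{-\ell t/2}\to0,\qquad
\ell=\frac\kappa N\left[\frac{2\bar n_0+1}{4\nu_*}+P\Phi(\nu_*)\right]. \label{eq:line}
\end{equation}
The line is therefore Lorentzian, with full width $\ell$.

\subsection{Scenario without feed-forward}

If no setting depends on a readout, summing over records amounts to tracing out the spins. A burst is then a displacement by a classical random amount $\zeta$ with uniform phase. The same is true of a single spin post-selected on $\down$. Equation (\ref{eq:ME}) gives exactly
\begin{align*}
\partial_t\langle\hat n\rangle&=r\,\E|\zeta|^2-\kappa(\langle\hat n\rangle-\bar n_0),\\
\partial_t\langle\hat b^{\dagger2}\hat b^2\rangle&=4(r\,\E|\zeta|^2+\kappa\bar n_0)\langle\hat n\rangle+r\,\E|\zeta|^4-2\kappa\langle\hat b^{\dagger2}\hat b^2\rangle .
\end{align*}
In the steady state $g^{(2)}(0)=2+r\,\E|\zeta|^4/(2\kappa\bar n_{SS}^2)\ge2$, so the oscillator only heats up. The constant drift in the Fokker--Planck equation of Ref.~\cite{EO} describes a different situation, in which all kicks have the same phase. It requires injection synchronized with the mechanical period.

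\subsection{Scenario for spin pairs sharing one bit}

Take a probe with $u=wx$, $w>0$ and $\chi=\pi/2$. Its outcome $s=\pm1$ has probability $(1+s\sin wx)/2$. Follow it by the kick $d=sw$. Equation (\ref{eq:pk}) gives $G=wRJ_1(wR)/2$, $S=w^2\nu/4$ and $\Phi=w^2/(16\nu)$. Thus
\begin{equation}
A(\nu)=\nu\left[\mathcal C\,\frac{2J_1(wR)}{wR}-1\right],\qquad
\mathcal C=\frac{Pw^2}{4}=\frac{16\lambda^2r}{\kappa}\sin^2\frac\tau2 . \label{eq:pairA}
\end{equation}

The threshold is $\mathcal C=1$. Indeed, a pair raises $\langle\hat n\rangle$ by exactly $w^2/(8N)+(w/2)\langle\hat x\sin w\hat x\rangle$. After phase averaging this is at most $w^2(\langle\hat n\rangle+1)/(4N)$. For $\mathcal C<1$ we therefore have $\bar n_{SS}\le(\mathcal C+\bar n_0)/(1-\mathcal C)$ for every $N$.

The function $2J_1(z)/z$ decreases strictly up to its first zero and stays below $0.065$ afterwards. So for $1<\mathcal C\le15$ the maser is monostable. If $z$ solves $2J_1(z)/z=1/\mathcal C$, then $\Gamma=\mathcal CJ_2(z)$ and, to leading order,
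\begin{equation}
\bar n_{SS}=\frac{z^2}{64\lambda^2\sin^2(\tau/2)},\qquad
F=\frac{\mathcal C+2\bar n_0+1}{2\mathcal CJ_2(z)},\qquad
\ell=\frac{\kappa(\mathcal C+2\bar n_0+1)}{4\bar n_{SS}} . \label{eq:pair}
\end{equation}
At $\mathcal C=15$, tabulated Bessel values give $z\approx3.55$ and $F\approx1.18+0.15\,\bar n_0$. This is below the value $1+2\bar n_0$ of Ref.~\cite{EO} for $\bar n_0\gtrsim0.1$.

More probes do not give $F<1$ if their couplings are fixed in advance. In that case $\av{(\partial_Ru_j)^2}=\av{(\partial_\varphi u_j)^2}/\nu$. Using $PG(\nu_*)=\nu_*$, the Cauchy--Schwarz inequality and Eq.~(\ref{eq:chain}), we get
\[
2\Gamma=1-\tfrac P2\av{\cos\varphi\;\partial_R\E d}
\le1+\tfrac P4\av{\cos^2\!\varphi\;\E d^2+\textstyle\sum_j(\partial_Ru_j)^2}=1+PS/\nu_* ,
\]
and hence $F\ge1$. This is why we now let earlier readouts decide which probes are sent.

\subsection{Scenario for post-selection used as a trigger}

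Let $M=2^m$ and $Z=M^2/4$. We inject the pairs above with $w=2$ at the rate $\mathcal C_0\kappa N$, where $\mathcal C_0=1/J_1(2)<1.74$. On their own they hold the oscillator at $\nu=1$. At the small additional rate $\epsilon\kappa N$, with $\epsilon=32(2\bar n_0+1)/M$, we inject the following burst.

\begin{enumerate}
\item For $j=0,\dots,m-1$ in turn, send two probes with $u=2^jp$ and $\chi=0$. A probe succeeds if it is found in its initial state. End the burst at the first failure.
\item If all $2m$ probes succeed, draw $\vartheta\in[0,1]$ with density $2(1-\vartheta)$. Send a probe with $u=Z\vartheta x$ and $\chi=Z\vartheta+\pi/2$. Its outcome $s=\pm1$ has probability $\{1+s\sin[Z\vartheta(x-1)]\}/2$.
\item Apply the kick $d=-sM$.
\end{enumerate}

Step 1 is passed with probability
\begin{equation}
\Lambda_M(p)=\prod_{j=0}^{m-1}\cos^4(2^{j-1}p)=\left[\frac{\sin(Mp/2)}{M\sin(p/2)}\right]^4 , \label{eq:jackson}
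\end{equation}
which is proportional to the Jackson kernel of approximation theory. Success thus means $|p|\lesssim1/M$, and then $|x|$ equals the amplitude to within about $1/M^2$. Stopping at the first failure keeps the strong probes from acting at the wrong phase. The random $\vartheta$ washes out the side fringes of the last probe, which could otherwise create further stable amplitudes.

\textit{Main result.} There is an absolute constant $C_*$ such that, for every $\bar n_0\ge0$ and every $m$ with $2^m\ge C_*(2\bar n_0+1)$, this maser is monostable and
\begin{equation}
|\sqrt{\nu_*}-1|\le4^{1-m},\qquad F\le2^{\,6-m},\qquad \ell\le\frac{4^m}{32}\,\frac{\kappa(2\bar n_0+1)}{N}. \label{eq:main}
\end{equation}
The proof is in Appendix C. The mechanism is that the triggered bursts add number noise of order $\epsilon M$ and a restoring rate of order $\epsilon M^2$.

For large $m$, the quantity $\bar n_{SS}[1-g^{(2)}(0)]\to1-F$ approaches its largest possible value, one, which is the value for a Fock state. The spin flux does not grow in this limit. It is at most $[2\mathcal C_0+(2m+2)\epsilon]\kappa N$, which tends to about $3.5$ spins per lost phonon.

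\subsection{Scenario for arbitrary pre- and post-selected states}

One might hope to do much better with nearly orthogonal spin states, as in weak value amplification, or with a more elaborate adaptive rule. Appendix D shows that \emph{every} monostable maser with bursts of at most $L$ spins obeys
\begin{equation}
F\ge\frac{196^{-L}}{18\sqrt L}, \label{eq:lower}
\end{equation}
whatever the spin states, couplings, pump and temperature. Equation (\ref{eq:main}) gives $F\le2^{7-L/2}$ for large even $L$. The shortest burst that reaches a small Fano factor $F$ therefore has length $\Theta(\log1/F)$.

\section{EXPERIMENTAL FEASIBILITY}

Beyond the setup of Ref.~\cite{EO}, the scheme needs control of the interaction times and feed-forward of single-shot readouts. Any whole number of mechanical periods may be inserted between two spins to allow for the readout. The timing must be stable only over one burst.

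For the pair maser, take $\tau=\pi$ and the values $\lambda=0.02$ and $Q=1/\kappa=10^5$, which lie in the range quoted in Ref.~\cite{EO}. The threshold is $r\approx156\kappa$, about one pair per hundred periods. At $\mathcal C=\mathcal C_0$, Eq.~(\ref{eq:pair}) estimates $\bar n_{SS}\approx160$. Slow readout calls for a proportionally larger $Q$, so that bursts do not overlap.

The triggered maser is far more demanding. Its strongest probe needs $4^{m-1}\le8\lambda\sqrt N$, and non-overlapping bursts need $N\ll Q$. We have not evaluated $C_*$, or the value of $N$ at which the limit becomes accurate, and we have assumed ideal spins and readouts. Equation (\ref{eq:main}) establishes what the interaction allows in principle, and is not a design for an existing device.

\section{Discussion}

Longitudinally coupled spins that are only prepared and measured can sustain a free-running maser with arbitrarily strong number squeezing. Under random injection, the statistics depend on how the readouts are used. Without feed-forward, $g^{(2)}(0)\ge2$. If the probes control only a final kick, lasing is possible but $F\ge1$. If they also decide which probes are sent, $F$ can fall exponentially with the burst length, and it cannot fall faster.

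There are two costs. At equal spin flux, the pair maser holds fewer phonons than synchronized kicks do, by the factor $J_1^2(z)/4$. Number squeezing also broadens the line, although the scaling $\ell\propto\kappa/N$ remains. Open problems include the optimal base of the exponential, the best Fano factor at finite $N$, and the effect of readout errors on the trigger.

\section*{Appendix A: Derivation of the phonon statistics}

Equation (\ref{eq:F}) has the form of the linear noise approximation for a density-dependent Markov chain \cite{Kurtz}. Here we prove it for the stationary state. Throughout, $\nu=n/N$, and $c,C>0$ are constants independent of $n$ and $N$.

By phase symmetry the populations form a Markov chain. A burst takes $n$ to $n+j$ with probability $\sum_\rec|\bra{n+j}\hat K_\rec\ket n|^2$. Let $m_q(n)$ be the $q$th moment of $j$.

\textit{Jump moments.} Each $\hat K_\rec$ is a combination of at most $2^L$ operators $\hat W=\exp[i(v\hat y^\dagger+v^*\hat y)/2]$ with bounded $v$. Since $[\hat y,\hat y^\dagger]=1/N$, the coefficients differ from those of $k_\rec$ by phases of order $1/N$. Moreover,
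\[
[\hat n,\hat W]=\hat W\left[\tfrac i2(v\hat y^\dagger-v^*\hat y)+\frac{|v|^2}{4N}\right].
\]
The moment $m_{2q}(n)$ is the sum over $\rec$ of the squared norm of the $q$-fold commutator $[\hat n,\dots[\hat n,\hat K_\rec]]$ applied to $\ket n$. Therefore, for all $n$,
\begin{equation}
m_{2q}(n)\le C(\nu+1/N)(1+\nu)^{q-1}. \tag{A1}
\end{equation}

The moments $m_1$ and $m_2$ are the diagonal elements of $\sum_\rec\hat K_\rec^\dagger[\hat n,\hat K_\rec]$ and $\sum_\rec[\hat n,\hat K_\rec]^\dagger[\hat n,\hat K_\rec]$. Write either operator in normal order as $\sum c_{ll'}(N)\hat y^{\dagger l'}\hat y^l$. It is a sum of exponentials times polynomials of degree at most two, so
\[
|c_{ll'}(N)|+N|c_{ll'}(N)-c_{ll'}(\infty)|\le\frac{C^{l+l'+1}}{l!\,l'!}.
\]
The $c_{ll'}(\infty)$ are the Taylor coefficients of $\sum_\rec k_\rec^*i\partial_\varphi k_\rec$ and $\sum_\rec|\partial_\varphi k_\rec|^2$, respectively. Only $l=l'$ contributes to the diagonal, and $0\le\nu^l-\bra n\hat y^{\dagger l}\hat y^l\ket n\le\binom l2\nu^{l-1}/N$. For bounded $\nu$ this gives
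\begin{equation}
m_1(n)=m_1(0)+G(\nu)+O(\nu/N),\qquad m_1(0)=O(1/N),\qquad m_2(n)=S(\nu)+O(1/N). \tag{A2}
\end{equation}
Keeping only the jump $0\to1$ gives $Nm_1(0)\ge\sum_\rec|\partial_{y^*}k_\rec(0)|^2+o(1)$. Since $G'(0)=\sum_\rec(|\partial_{y^*}k_\rec(0)|^2-|\partial_yk_\rec(0)|^2)$ and $PG'(0)>1$, we have $PNm_1(0)\ge1$ for large $N$.

\textit{Concentration.} Let $\kappa\mu_q(n)$ be the sum of $j^q$ times the jump rate, now including the bath. Then
\[
\mu_1=PNm_1-n+\bar n_0,\qquad \mu_2=PNm_2+(2\bar n_0+1)n+\bar n_0 .
\]
By (A1) and the Cauchy--Schwarz inequality, $|\mu_q|\le C(n+1)(1+\nu)^{q/2-1}$ for $q\ge2$. Put $X=n-N\nu_*$. For a small fixed $\eta>0$ and large $N$,
\[
\mu_1\ge c(n+1)\quad(n\le\eta N),\qquad X\mu_1\le-cX^2+C|X|\quad(n>\eta N).
\]
For bounded $\nu$ these follow from (A2) and Eq.~(\ref{eq:mono}). For large $\nu$ the damping dominates, because $|m_1|\le C\sqrt{1+\nu}$.

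For even $a$, the generator $\kappa\mathcal G$ of the chain gives $\mathcal GX^a=\sum_{q=1}^a\binom aqX^{a-q}\mu_q$. When $n\le\eta N$, the term $q=1$ is at most $-cN^{a-1}(n+1)$ and the others are $O(N^{a-2}(n+1))$. When $n>\eta N$, we use $|\mu_q|\le C(N+|X|)^{q/2}$ for $q\ge2$, and Young's inequality. The result is
\[
\mathcal GX^a\le-cN^{a-1}\quad(n\le\eta N),\qquad \mathcal GX^a\le-cX^a+CN^{a/2}\quad(n>\eta N).
\]

We apply the Foster--Lyapunov criterion \cite{MT}: if $\mathcal GV\le-g+C'$ with $V,g\ge0$ tending to infinity, the chain does not explode and has a stationary law with $\langle g\rangle\le C'$. That law is unique here, because damping connects every $n$ to $0$. It follows that $\mathrm{Prob}(n\le\eta N)=O(N^{1-a/2})$ for every even $a$, and then
\begin{equation}
\langle X^a\rangle=O(N^{a/2})\quad\text{for every even }a. \tag{A3}
\end{equation}

\textit{Mean and variance.} By (A1) and (A2), for all $n$,
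\[
\mu_1=-\Gamma X+O(1+X^2/N),\qquad \mu_2=N[PS(\nu_*)+(2\bar n_0+1)\nu_*]+O(1+|X|).
\]
Stationarity gives $\langle\mu_1\rangle=0$ and $\langle2X\mu_1+\mu_2\rangle=0$. With (A3), the first relation gives $\langle X\rangle=O(1)$ and the second gives Eq.~(\ref{eq:F}).

\section*{Appendix B: Derivation of the linewidth}

Let $\hat E=\sum_n\ket n\bra{n+1}$ be the Susskind--Glogower phase operator. Let $\mathbf a_n$ be the unit vector with components $\bra{n+j}\hat K_\rec\ket n$, indexed by $(\rec,j)$. By assumption it can be taken real. The Heisenberg generator of Eq.~(\ref{eq:ME}) maps $\hat E$ to $-\frac12\sum_n\ell_n\ket n\bra{n+1}$, with
\begin{equation}
\ell_n=r\|\mathbf a_{n+1}-\mathbf a_n\|^2+\kappa(\bar n_0+1)(\sqrt{n+1}-\sqrt n)^2+\kappa\bar n_0(\sqrt{n+2}-\sqrt{n+1})^2 . \tag{B1}
\end{equation}

Expand $\hat K_\rec$ in normal order, and let $T(n)=\bra{n-l+l'}\hat y^{\dagger l'}\hat y^l\ket n$. As $n/N\to\nu>0$, we have $N[T(n+1)-T(n)]\to\partial_\nu\nu^{(l+l')/2}$. For $l\le n+1$, the ratio $T(n)/T(n+1)$ equals $(n+1-l)/\sqrt{(n+1)(n+1-l+l')}$. Hence
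\[
0\le N[T(n+1)-T(n)]\le\frac{N(l+l')}{n+1}T(n+1)\le C(l+l')(C+l')^{(l+l')/2}.
\]
This is summable against $C^{l+l'}/(l!\,l'!)$. By dominated convergence, $N(\mathbf a_{n+1}-\mathbf a_n)$ tends in norm to the vector of Fourier coefficients of $\partial_\nu k_\rec$. Parseval's identity then gives $N(\ell_n-\ell)/\kappa\to0$ whenever $n/N\to\nu_*$. For all $n$ we have $\ell_n=O(\kappa N)$. By (A3), the probability of $|\nu-\nu_*|>\delta$ falls faster than any power of $N$, for each fixed $\delta>0$. Thus the stationary mean square of $\ell_{n-1}-\ell$ over $n\ge1$ is $o(\kappa^2/N^2)$.

Let $\hat\rho$ be the diagonal steady state, and put $\|\hat O\|_\rho^2=\mathrm{Tr}\,\hat\rho\,\hat O^\dagger\hat O$. The Kadison--Schwarz inequality and stationarity show that Heisenberg evolution does not increase this norm. Duhamel's formula therefore gives
\[
\|\hat E(t)-e^{-\ell t/2}\hat E\|_\rho\le t\cdot o(\kappa/N).
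\]
Finally, $\|\hat b-\sqrt{N\nu_*}\,\hat E\|_\rho^2\le\langle X^2\rangle/(N\nu_*)=O(1)$ and $\|\hat E\|_\rho\to1$. This proves Eq.~(\ref{eq:line}).

\section*{Appendix C: Analysis of the triggered maser}

All constants in this appendix are absolute, and $o(1)$ refers to $M\to\infty$. Taking $C_*$ large makes both $1/M$ and $\epsilon$ as small as needed.

By Eq.~(\ref{eq:pk}), the net gain is $A=A_0+\epsilon G_T$, where
\begin{equation}
A_0=\frac{RJ_1(2R)}{J_1(2)}-R^2,\qquad
G_T=-\frac M2\av{x\,\Lambda_M(p)\,h\big(Z(x-1)\big)},\qquad
h(v)=\E\sin\vartheta v=\frac{2(v-\sin v)}{v^2}. \tag{C1}
\end{equation}
The divergence theorem on the disc of radius $R$ gives
\begin{equation}
G_T'(\nu)=-\frac{MZ}4\av{\Lambda_M(p)\,h'\big(Z(x-1)\big)}. \tag{C2}
\end{equation}

\textit{Properties of $h$.} Since $\E\vartheta=1/3$ and $\E\vartheta^2=1/6$, we have $|h|\le1$, $|h'|\le1/3$ and $|h''|\le1/6$. The function $h$ is odd, and concave on $[0,\pi]$. Its explicit form gives $0<h(v)\le4/v$ for $v>0$, $h(v)\ge1/v$ for $v\ge2$, and $|h'(v)|\le12/v^2$. Also $h(1)>0.31$ and $h'(1)>0.28$. For every $\xi\ge0$ it follows that
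\begin{align}
h'(v-\xi)&\ge0.28-\xi/6&&(|v|\le1),\tag{C3}\\
h(v-\xi)&\ge0.31-\xi/3&&(1\le v\le2),\tag{C4}\\
h(v-\xi)&\ge(1-2\xi)/v&&(v\ge2).\tag{C5}
\end{align}
To check (C5), use $h(v-\xi)\ge1/v$ if $v-\xi\ge2$, use $h\ge0$ if $1/2\le\xi\le v$, and use $h\ge-1$ if $\xi>v$. In the remaining case $v<5/2$, and $|h'|\le1/3<2/v$ suffices.

\textit{Properties of the trigger.} The function $\Lambda_M$ has period $2\pi$, and $\Lambda_M(p)\le\min\{1,(\pi/Mp)^4\}$ for $|p|\le\pi$. Also $\Lambda_M(q/M)\to[\sin(q/2)/(q/2)]^4$. This limit has integral $4\pi/3$, and its product with $q^2$ has integral $4\pi$.

Let $\avp{\cdot}$ denote the part of $\av{\cdot}$ that comes from $x>0$. Write $Z(x-1)=v-\xi$, with $v=Z(R-1)$ and $\xi=Z(R-x)\ge0$. Substituting $q=MR\varphi$ and using dominated convergence, we get, uniformly for $1/2\le R\le3/2$,
\begin{equation}
M\avp{\Lambda_M}\to\frac2{3R},\qquad M\avp{\Lambda_M\xi}\to\frac1{4R^2},\qquad M^3\avp{\Lambda_Mp^2}\to\frac2R . \tag{C6}
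\end{equation}
Each extra factor $x$ inside an average multiplies its limit by $R$.

\textit{Monostability.} We consider five ranges of $R$.

(i) For $R\le1/2$ we have $A_0\ge c\nu$, while (C2) gives $|G_T'|\le48/M$. So $A'(0)>0$, and $A>0$ for $0<R\le1/2$.

(ii) For $1/2\le R\le1-1/Z$ we have $A_0\ge c/Z$. The half circle $x>0$ contributes positively to $G_T$. On the other half $|h|\le4/Z$, so $G_T\ge-C/Z$. Hence $A>0$ for small $\epsilon$.

(iii) For $|R-1|\le1/Z$ we have $A_0'<0$. The half circle $x<0$ is negligible in (C2), since $|h'|\le12/Z^2$ there. By (C3) and (C6),
\[
M\av{\Lambda_Mh'}\ge0.28\cdot\tfrac23-\tfrac1{24}+o(1)>\tfrac17 .
\]
Therefore $A'\le-\epsilon M^2/112$ throughout this range.

(iv) For $1+1/Z\le R\le3/2$ we have $A_0<0$, and the half circle $x<0$ contributes negatively to $G_T$. By (C4)--(C6), $M\avp{x\Lambda_Mh}$ is at least $0.31\cdot\frac23-\frac1{12}+o(1)$ when $v\le2$. It is at least $[\frac23-\frac12+o(1)]/v$ when $v\ge2$. Both bounds are positive, so $A<0$.

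(v) For $R\ge3/2$ we have $A_0\le-c\nu$, while $|G_T|\le(M/2\pi)\int_{-R}^R\Lambda_M\,dp\le CR$. Hence $A<0$ for small $\epsilon$.

So $A$ has exactly one positive zero. It lies in range (iii), and $\Gamma\ge\epsilon M^2/112$.

\textit{Noise.} Each of the two probes of level $j$ is used with probability at most $\Lambda_{2^j}(p)$. At $\nu_*$, Eqs.~(\ref{eq:pk}) and (C6) give
\[
4S_T\le M^2\av{\Lambda_Mx^2}+\frac{Z^2}6\av{\Lambda_Mp^2}+2\sum_{j<m}4^j\av{\Lambda_{2^j}x^2}
=M\left[\frac43+\frac1{24}+\frac83+o(1)\right].
\]
The pairs contribute $\mathcal C_0$ to $PS/\nu_*$. Since $\epsilon M=32(2\bar n_0+1)$, Eq.~(\ref{eq:F}) yields
\[
F\le\frac{56}M\left[\frac{97}{96}+\frac{\mathcal C_0+1}{32}+o(1)\right]<\frac{64}M .
\]
In the phase noise the last probe dominates, and the other terms are $O(1)$:
\[
\Phi_T=\frac{Z^2}{96\nu_*^2}\av{\Lambda_Mx^2}+O(1)=\frac{M^3}{1152}[1+o(1)] .
\]
Equation (\ref{eq:line}) then gives $\ell=\kappa(2\bar n_0+1)M^2[1+o(1)]/(36N)$. This completes the proof of Eq.~(\ref{eq:main}).

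\section*{Appendix D: Derivation of the lower bound}

We show that a short burst cannot depend strongly on the amplitude without also depending on the phase. We work on the circle $R^2=\nu_*$. Let $\|g\|$ be the maximum of $|g|$ on it, and let $\mathrm{GM}(g)=\exp\av{\ln|g|}$ be the geometric mean. The latter is multiplicative, and $\av{|g|^2}\ge\mathrm{GM}(g)^2$. Put $\gamma=1/14$.

\textit{Step 1: one spin cannot select a narrow range of phases.} We claim that $g=\cos(z\cos\varphi+\chi)$ obeys
\begin{equation}
\mathrm{GM}(g)\ge\gamma\|g\| \tag{D1}
\end{equation}
for all $z\ge0$ and all $\chi$. For $z\ge\pi/4$, use the Fourier series of $\ln|\cos|$ and the bound $|J_0(t)|\le\sqrt{2/\pi t}$ \cite{Szego}. They give
\[
\ln\mathrm{GM}(g)\ge-\ln2-\sum_{l\ge1}\frac{|J_0(2lz)|}l\ge-\ln2-\frac2\pi\sum_{l\ge1}l^{-3/2}>-\ln11 .
\]
For $z\le\pi/4$, write $|g|=|\sin t|$ with $t=z\cos\varphi+\chi'$ and $|\chi'|\le\pi/2$. Then $0.3|t|\le|g|\le|t|$. Jensen's formula gives $\mathrm{GM}(t)\ge\max(z,|\chi'|)/2\ge\|t\|/4$, which proves (D1).

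After shifting $u$ by a constant and removing a constant phase, we may take $\alpha,\beta\ge0$ in Eq.~(\ref{eq:f}). Then $|f|^2=(\alpha-\beta)^2+4\alpha\beta\cos^2(u/2)$. The geometric mean is superadditive on nonnegative functions, so (D1) also holds for $g=f$.

\textit{Step 2: removing a displacement from each factor.} Primes now denote $d/du$. We claim that for some real $c$,
\begin{equation}
\|f'-icf\|\le2\alpha\beta\,\|\sin u\|/\|f\| . \tag{D2}
\end{equation}
The choices $c=(\alpha-\beta)/[2(\alpha+\beta)]$ and, if $\alpha\ne\beta$, $c=(\alpha+\beta)/[2(\alpha-\beta)]$ give respectively
\[
|f'-icf|=\frac{2\alpha\beta}{\alpha+\beta}\left|\sin\frac u2\right|,\qquad
|f'-icf|=\frac{2\alpha\beta}{|\alpha-\beta|}\left|\cos\frac u2\right| .
\]
The values of $u$ on the circle form an interval. If it meets $[-\pi/2,\pi/2]$ modulo $2\pi$, then $\|\sin(u/2)\|\le\|\sin u\|$. The first choice then works, because $\|f\|\le\alpha+\beta$.

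Otherwise $\|\cos(u/2)\|\le\|\sin u\|/\sqrt2$. Put $B=\max\{|\alpha-\beta|,(\alpha+\beta)\|\cos(u/2)\|\}$. The better of the two choices gives at most $\sqrt2\,\alpha\beta\|\sin u\|/B$. Since $\|f\|\le\sqrt2B$, (D2) follows.

\textit{Step 3: the whole burst.} Write $k_\rec=\prod_jf_j(u_j)$, omitting records for which it vanishes identically, and define
\[
I_{\rec j}=\av{(\partial_\varphi|f_j|)^2\textstyle\prod_{i\ne j}|f_i|^2}.
\]
Equation (\ref{eq:chain}) gives $\sum_{\rec,j}I_{\rec j}=\sum_\rec\av{(\partial_\varphi|k_\rec|)^2}\le S$. We have $\big||f|'\big|=\alpha\beta|\sin u|/|f|$ and $\mathrm{GM}(\partial_\varphi u_j)=|w_j|R/2$. So (D1) and (D2) imply
\begin{equation}
\sqrt{I_{\rec j}}\ge\frac{\gamma^L}4\,|w_j|R\,\|f_j'-ic_jf_j\|\prod_{i\ne j}\|f_i\| . \tag{D3}
\end{equation}
Let $V=\sum_jc_ju_j$, which equals $\mathrm{Re}(v^*y)$ plus a constant for some complex $v$. Let $\delta_\rec=4\gamma^{-L}\sum_j\sqrt{I_{\rec j}}$, so that $\sum_\rec\delta_\rec^2\le16L\gamma^{-2L}S$. For both $\partial=\partial_\varphi$ and $\partial=R\partial_R$, the product rule and (D3) give
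\begin{equation}
|\partial k_\rec-ik_\rec\partial V|\le\delta_\rec . \tag{D4}
\end{equation}

Put $S_\rec=\av{|\partial_\varphi k_\rec|^2}$. The angular case of (D4), together with (D1), yields
\[
\tfrac12\gamma^L\|k_\rec\|\,|v|R\le\mathrm{GM}(k_\rec\partial_\varphi V)\le\sqrt{S_\rec}+\delta_\rec .
\]
The radial case then gives $|R\partial_Rk_\rec|\le\delta_\rec+2\gamma^{-L}(\sqrt{S_\rec}+\delta_\rec)$. Summing the squares over $\rec$, and using $R\partial_R=2\nu\partial_\nu$, we obtain
\[
2\nu_*\sqrt\Phi\le Y\sqrt S,\qquad Y=9\sqrt L\,\gamma^{-2L}.
\]

Finally, integration by parts in $\varphi$ gives $G'=2\,\mathrm{Re}\sum_\rec\av{\partial_\nu k_\rec^*\,i\partial_\varphi k_\rec}$. Hence $|G'|\le2\sqrt{\Phi S}\le YS/\nu_*$, and
\[
\Gamma=1-PG'\le Y(1+PS/\nu_*).
\]
Equation (\ref{eq:F}) now gives $F\ge1/(2Y)$, which is Eq.~(\ref{eq:lower}).

\end{document}
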